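# Global Solutions for Gas Flow on a Network, as Limits of Junctions with Tanks of Vanishing Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic Euler equations on an arbitrary finite network of pipes, with the artificial density coupling of Holle, Herty and Westdickenberg. By placing a tank at each node and letting its volume tend to zero, we construct global entropy solutions for all bounded initial data. The coupling is obtained in a weak form, which is shown to imply the exact condition whenever the boundary traces exist and none is supersonic toward the node. In particular, the exact condition holds at almost every time when the flow next to the node is uniformly subsonic.

## 1. Introduction

Since the work of Banda, Herty and Klar [BHK] and of Colombo and Garavello [CG1], a standard model for gas networks consists of the equations

$$\rho_t+m_x=0,\qquad m_t+\big(m^2/\rho+p(\rho)\big)_x=0 \tag{1.1}$$

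on each pipe. Here $\rho$ is the density, $m=\rho u$ is the mass flux, and the pressure is proportional to $\rho^\gamma$. We take $1<\gamma\le3$, which includes shallow water in canals ($\gamma=2$). At a node, the equations are completed by two kinds of conditions.

(i) *Conservation of mass.* The total flux into the pipes vanishes.

(ii) *A relation between the pipes.* Some scalar quantity takes the same value at all pipe ends. This may be the pressure [BHK], the momentum flux [CG1], the Bernoulli invariant [R], or an artificial density [HHW].

The last choice is particularly suited to large data. As shown in [HHW], it solves every Riemann problem uniquely, produces no energy, and obeys a maximum principle.

On a single infinite pipe, global entropy solutions exist for arbitrary bounded data [Di, DCL, LPT, LPS]. On a network, the Cauchy theory with conditions of type (ii) is confined to perturbations of subsonic states with small total variation [CG2, CHS, HHW]. For large data, the closest result is due to Holle [H]. He obtains solutions by kinetic relaxation, with mass conservation and entropy inequalities at the nodes, but without a relation of type (ii).

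The obstacle is that compensated compactness controls boundary values only weakly, so a nonlinear relation could be destroyed by an oscillating boundary layer. The same difficulty appears for one pipe with a prescribed boundary datum, where the large data theory yields boundary entropy inequalities [DL, JL, BB]. To our knowledge, global existence for large data with the coupling of [HHW] has remained open.

We approach this problem with an idea from traffic flow. Bressan and Nordli [BN] consider a road junction with a buffer, introduced in [BNg], and recover a Riemann solver as the buffer shrinks. Their boundary fluxes depend monotonically on one scalar, the content of the buffer. If this content were too large, the mass balance would force it to decrease.

Here the buffer is a tank of gas at rest, and we examine the mass balance at the highest density reached by its oscillations. A system has no comparison principle. We replace it by a one-sided bound on the Riemann invariant traveling toward the node, together with the monotonicity of the momentum flux. The results are as follows.

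(i) For all bounded data, the problem with tanks has a global weak solution. As the tanks vanish, a subsequence converges to a global weak solution of the problem in [HHW].

(ii) For tanks of positive size, every boundary trace satisfies the exact boundary condition. In the limit, the traces satisfy the exact coupling of [HHW], unless one of them is supersonic toward the node.

(iii) Traces exist at almost every time if $\gamma=3$. For $\gamma<3$, they exist at almost every time near which the flow at the node is uniformly subsonic.

The main point is (ii). The blow-up method used for (iii) is due to Vasseur [V], and the case $\gamma=3$ was proved by Golding [G].

Three questions are not settled here. We do not prove uniqueness. For $\gamma<3$, we do not prove that traces exist outside the subsonic regime. Finally, at times when a pipe discharges supersonically into a node of zero volume, we obtain only the weak form of the coupling. In that case a shock may stand at the end of the pipe, and our argument does not exclude oscillations behind it.

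## 2. Statement of the main results

Set $\theta=(\gamma-1)/2\in\,]0,1]$ and normalize $p(\rho)=\theta^2\rho^\gamma/\gamma$. For a state $U=(\rho,m)$ we write

$$c=\theta\rho^\theta,\qquad \lambda_1=u-c,\qquad\lambda_2=u+c,\qquad w=\rho^\theta+u,\qquad z=\rho^\theta-u,$$

$$P=\rho u^2+p(\rho),\qquad F(U)=(m,P).$$

By convention, the vacuum satisfies each of the inequalities $|u|\le c$, $u\le -c$, $w\le b$, $z\le b$, and it is not supersonic. For a fixed but arbitrary $M>0$, all states will lie in the compact convex set

$$\Sigma=\{U;\ w\le M,\ z\le M\}.$$

We use the entropies of [LPT]. Let $\nu=(1-\theta)/2\theta$, and let

$$\chi(v;U)=(w-v)^\nu(z+v)^\nu\quad\text{if } -z<v<w,$$

with $\chi=0$ otherwise. For a continuous function $S$, define

$$\eta_S(U)=\int S(v)\chi(v;U)\,dv,\qquad q_S(U)=\int S(v)\big(\theta v+(1-\theta)u\big)\chi(v;U)\,dv. \tag{2.1}$$

These functions are continuous on $\Sigma$, and $\eta_S$ is convex when $S$ is convex. Up to a positive factor, the choices $S=1$, $S=v$ and $S=v^2/2$ give mass, momentum and energy.

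A network consists of finitely many pipes. Each is a bounded interval or a half line, and each finite end is attached to a node. At a given node we number the pipe ends $k=1,\dots,d$ and call $A_k>0$ their cross sections. We let $x>0$ be the distance from the node, so that $u>0$ means flow away from it. A state with $u<-c$ is called **supersonic toward the node**.

For $r\ge0$, let $U_*(r)=(r^{1/\theta},0)$ be the state at rest with $w=z=r$. Following [DL], define

$$\mathcal V(r)=\big\{U;\ \text{the Riemann problem with left state }U_*(r)\text{ and right state }U\text{ has no wave of positive speed}\big\}.$$

Equivalently, $\mathcal V(r)$ is the set of values at $x=0+$ of Riemann solutions with left state $U_*(r)$. We consider two conditions on the boundary values $\bar U_k$.

**Tank Junction (TJ).** *The node contains a tank of volume $\varepsilon>0$, with density $\rho_*(t)=r(t)^{1/\theta}$, and*

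$$\bar U_k\in\mathcal V(r)\quad\text{for all }k,\qquad \varepsilon\dot\rho_*=-\sum_kA_k\bar m_k. \tag{2.2}$$

We call $r$ the *level* of the tank. Setting $\varepsilon=0$ gives the condition of [HHW].

**Artificial Density Coupling (ADC).** *There exists $r\ge0$ such that*

$$\bar U_k\in\mathcal V(r)\quad\text{for all }k,\qquad \sum_kA_k\bar m_k=0. \tag{2.3}$$

A bounded solution is not known to have boundary values, so a weak formulation is needed. As in [JL], we describe the boundary layer by a Young measure. Let measurable initial data $U_k^\diamond$ with values in $\Sigma$ be given, together with an initial level $r^\diamond\in[0,M]$ for each tank.

**Definition 1.** *Let $\varepsilon\ge0$. A family of measurable functions $U_k(t,x)\in\Sigma$, defined for all $t\geq 0$, is a* **weak solution** *if at every node there are probability measures $\mu_t$ on $[0,M]\times\Sigma^d$, depending measurably on $t$, with the following properties. The variables of $\mu_t$ are denoted by $(r,V_1,\dots,V_d)$.*

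*(a) For every $k$, every convex $S$, and every Lipschitz function $\phi\ge0$ with compact support, vanishing near the other end of the pipe,*

$$\iint\big(\eta_S(U_k)\phi_t+q_S(U_k)\phi_x\big)\,dx\,dt+\int\eta_S(U_k^\diamond)\phi(0,x)\,dx+\int\langle\mu_t,q_S(V_k)\rangle\,\phi(t,0)\,dt\ \ge\ 0. \tag{2.4}$$

*(b) For a.e. $t$, the measure $\mu_t$ is concentrated on the set where $V_k\in\mathcal V(r)$ for all $k$.*

*(c) If $\varepsilon>0$, then $\mu_t$ is concentrated on a single level $r(t)$, with $r(0)=r^\diamond$. The function $\rho_*=r^{1/\theta}$ is Lipschitz continuous and satisfies*

$$\varepsilon\dot\rho_*=-\Big\langle\mu_t,\sum_kA_k\,m(V_k)\Big\rangle. \tag{2.5}$$

*If $\varepsilon=0$, then for a.e. $t$ and every continuous $g$,*

$$\Big\langle\mu_t,\ g(r)\sum_kA_k\,m(V_k)\Big\rangle=0. \tag{2.6}$$

We say that $U_k$ has **trace** $\bar U_k$ at time $t$ if

$$\lim_{\delta\to0}\ \frac1{\delta^2}\int_{t-\delta}^{t+\delta}\int_0^\delta|U_k(s,x)-\bar U_k|\,dx\,ds=0.$$

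**Remark 1.** An entropy solution of bounded variation which satisfies (TJ) or (ADC) is a weak solution, with $\mu_t$ a Dirac mass.

Every weak solution with $\varepsilon=0$ conserves mass at the nodes, by (2.6) with $g=1$. It also produces no energy there. Indeed, for $V\in\mathcal V(r)$ the energy flux satisfies $q(V)\le p'(\rho_*)\,m(V)/(\gamma-1)$, which is the boundary entropy inequality of [DL]. Hence (2.6) gives $\sum_kA_k\langle\mu_t,q(V_k)\rangle\le0$.

Our first result provides global solutions.

**Theorem 1.** *For every network, all initial data as above, and every $\varepsilon\ge0$, there exists a weak solution.*

*Moreover, let $U^n$ be weak solutions with these data and with volumes $\varepsilon_n\downarrow0$. Along a subsequence, $U^n$ converges in $L^1_{loc}$ to a weak solution with $\varepsilon=0$, and the measures $dt\otimes\mu^n_t$ converge weakly to its measures $dt\otimes\mu_t$.*

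The second result shows that the weak formulation retains the nonlinear coupling.

**Theorem 2.** *Consider a weak solution and a node. For a.e. time $t$ at which all the traces $\bar U_1,\dots,\bar U_d$ exist, the following holds.*

*(i) If $\varepsilon>0$, the traces satisfy (TJ).*

*(ii) If $\varepsilon=0$ and no trace is supersonic toward the node, then $\mu_t$ is concentrated on a single level $r$, and the traces satisfy (ADC) with this $r$.*

The third result concerns the existence of traces. We say that a pipe is *uniformly subsonic near $(t,0)$* if, a.e. on some neighborhood of this point, $U_k$ takes values in a compact subset of $\{\rho>0,\ |u|<c\}$.

**Theorem 3.** *Consider a weak solution and the end of a pipe. If $\gamma=3$, the trace exists for a.e. $t$. If $1<\gamma<3$, it exists for a.e. $t$ such that the pipe is uniformly subsonic near $(t,0)$.*

These theorems are proved in Sections 4, 5 and 6.

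**Corollary (tanks of vanishing size).** *Let $U$ be a limit of solutions $U^n$ as in Theorem 1, and fix a node. Define a set of times $E$ as follows.*

- *If $\gamma=3$, let $E$ consist of the times when no trace is supersonic toward the node.*
- *If $\gamma<3$, let $E$ consist of the times $t$ such that all pipes are uniformly subsonic near $(t,0)$.*

*Then $U$ satisfies (ADC) for a.e. $t\in E$, with a level $r(t)$. Moreover, the levels $r^n$ of the tanks converge to $r$ in $L^2(E\cap[0,T])$, for every $T$.*

**Proof of the Corollary.** Theorem 3 provides the traces, and Theorem 2(ii) applies to them. The functions $r^n$ and $(r^n)^2$ converge weakly to $\langle\mu_t,r\rangle$ and $\langle\mu_t,r^2\rangle$. On $E$ these limits are $r(t)$ and $r(t)^2$, so the convergence is strong. ∎

## 3. The Riemann problem with a tank

For $r>0$, write $\rho_*=r^{1/\theta}$ and $p_*=p(\rho_*)$. The states reached from $U_*(r)$ by a 1-wave form the curve

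$$\Gamma_r:\qquad u=\begin{cases}r-\rho^\theta&\text{if }0<\rho\le\rho_*,\\[1mm]-\sqrt{(1/\rho_*-1/\rho)\,(p(\rho)-p_*)}&\text{if }\rho\ge\rho_*.\end{cases} \tag{3.1}$$

The right hand side decreases with $\rho$. For fixed $\rho$, it increases from $-\infty$ to $+\infty$ with $r$. Thus every non-vacuum state lies on exactly one curve $\Gamma_r$, and this value of $r$ increases with both $\rho$ and $u$.

As $\rho$ grows along $\Gamma_r$, the invariant $z$ increases and $u/c$ decreases from $+\infty$ to $-\infty$. On the shock branch this follows from

$$u^2/c^2=(\rho/\rho_*-1)\big(1-(\rho_*/\rho)^\gamma\big)/\gamma.$$

Multiplying $\rho^\theta$ and $u$ by the same factor multiplies $r$ and $z$ by that factor. Therefore $u=c$ at $z=\kappa r$ and $u=-c$ at $z=\beta r$, with constants

$$\kappa=\frac{1-\theta}{1+\theta}<1<\beta.$$

The states with $|u|\le c$ are thus parameterized by the wedge $\kappa r\le z\le\beta r$. We call $B(r,z)$ the state on $\Gamma_r$ with invariant $z$, and let $B(0,0)$ be the vacuum.

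**Lemma 1.** *On the wedge, $m(B(r,z))$ is strictly increasing in $r$ and strictly decreasing in $z$, while $P(B(r,z))$ is strictly increasing in each variable. Moreover, $P(B(r,z))\le P(B(r',z'))$ whenever $r\le r'$ and $z\le z'$.*

**Proof.** Along a curve $z=\text{constant}$, the parameter $r$ increases with $\rho$, and

$$\frac{dm}{d\rho}=\lambda_2=(1+\theta)\rho^\theta-z,\qquad\frac{dP}{d\rho}=\lambda_2^2. \tag{3.2}$$

Since $\lambda_2\geq 0$ on the wedge, this gives the monotonicity in $r$.

Along the rarefaction branch of $\Gamma_r$ one has $dm/d\rho=\lambda_1\le0$ and $dP/d\rho=\lambda_1^2$. Along the shock branch, $u<0$ and both $\rho$ and $|u|$ increase. This gives the monotonicity in $z$.

For the last assertion, the case $r=0$ is trivial. Otherwise the two points can be joined by a finite increasing staircase inside the wedge. ∎

For fixed $m$, the function $\rho\mapsto m^2/\rho+p(\rho)$ has derivative $c^2-u^2$. Its minimum is attained only at the sonic state (the vacuum, if $m=0$) and equals

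$$P_s(m)=C\,|m|^{2\gamma/(\gamma+1)}.$$

Consequently, for each state $U$ there is exactly one state $U^s$ with $|u|\le c$ and $F(U^s)=F(U)$. We define the **level** $L(U)$ by $U^s=B(L(U),z(U^s))$. It is a continuous function of $F(U)$.

If $U$ is supersonic toward the node, then $U^s$ and $U$ are the left and right states of a stationary 2-shock. The jump conditions and the Cauchy–Schwarz inequality give

$$u^s-u=\sqrt{(1/\rho-1/\rho^s)\big(p(\rho^s)-p(\rho)\big)}\ \ge\ \int_\rho^{\rho^s}\frac{c(\varrho)}\varrho\,d\varrho=(\rho^s)^\theta-\rho^\theta.$$

Hence

$$z(U^s)\le z(U). \tag{3.3}$$

**Lemma 2.** *(i) One has*

$$\mathcal V(r)=\{|u|\le c,\ L=r\}\ \cup\ \{u\le-c,\ L\ge r\}. \tag{3.4}$$

*In particular, the set $\{(r,U);\ U\in\mathcal V(r)\cap\Sigma\}$ is closed.*

*(ii) For each $r\geq 0$, the set of fluxes $\{F(U);\ L(U)\ge r\}$ is convex.*

**Proof. 1.** If $r=0$, the Riemann solution is a 2-rarefaction whose largest speed is $\lambda_2(U)$, and (3.4) follows. Let $r>0$. The vacuum is not in $\mathcal V(r)$, since a rarefaction from $U_*(r)$ to the vacuum contains positive speeds. For the other states there are two cases.

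CASE 1: $\lambda_2(U)>0$. A nontrivial 2-wave with right state $U$ would contain positive speeds. Thus $U\in\mathcal V(r)$ exactly when $U\in\Gamma_r$ and $u\le c$.

CASE 2: $\lambda_2(U)\le0$. Then $z>0$, so the middle state of the Riemann solution is not the vacuum. It lies on the curve of left states of 2-waves ending at $U$. Along this curve, density and velocity increase together, so the middle density increases with $r$.

The 2-wave has nonpositive speeds exactly when the middle density is at most $\rho^s$, that is, when $r\le L(U)$. The 1-wave then has nonpositive speeds as well. This proves (i).

**2.** For $r=0$, the set in (ii) is the epigraph of the convex function $P_s$. Let $r>0$. By Lemma 1, the curve $z\mapsto F(B(r,z))$ is a graph $P=G(m)$ over an interval $[m_-,m_+]$ with $m_-<0<m_+$. Both its ends lie on the graph of $P_s$.

On the rarefaction branch, the slope of $G$ is $\lambda_1$, which increases with $m$. On the shock branch, $y=P-p_*$ satisfies

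$$y=\rho\,(p(\rho)-p_*)/\rho_*,\qquad |m|=\sqrt{y\,(\rho-\rho_*)}.$$

The first identity shows that $\rho$ is a concave increasing function of $y$. By the second, $|m|$ is a geometric mean of concave increasing functions of $y$, hence concave and increasing. So $y$ is convex in $|m|$. Both one-sided slopes at $m=0$ equal $-c(\rho_*)$, and therefore $G$ is convex.

Extend $G$ by $P_s$ outside $[m_-,m_+]$. Since $G\ge P_s$, the slope can only jump upward at $m_\pm$, so the extension is convex.

Finally, consider the states with $|u|\le c$ and a given value of $m$. By Lemma 1, a higher level corresponds to a larger $z$, hence to a larger $P$. If $m\notin[m_-,m_+]$, the level exceeds $r$, by scaling. Thus the set in (ii) is the epigraph of $G$. ∎

The next lemma takes the place of a comparison principle. For $r\ge0$ and $b\ge\kappa r$, define

$$\widehat U(r,b)=B\big(\max\{r,\,b/\beta\},\ b\big). \tag{3.5}$$

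This state depends continuously on $(r,b)$, and it belongs to $\mathcal V(r)$ by (3.4).

**Lemma 3.** *If $b\ge\kappa r$, every $V\in\mathcal V(r)$ with $z(V)\le b$ satisfies*

$$P(V)\le P(\widehat U(r,b)),\qquad m(V)\ge m(\widehat U(r,b)). \tag{3.6}$$

**Proof.** Put $\hat r=\max\{r,b/\beta\}$. If $V$ is the vacuum, then $r=0$ and both inequalities are clear. Otherwise let $z=z(V)$.

**1.** If $|u|\le c$, then $V=B(r,z)$, and the bound on $P$ follows from Lemma 1. If $u<-c$, increase the density at fixed $z$ until the sonic state $B(z/\beta,z)$ is reached. By (3.2) this increases $P$, and Lemma 1 applies again.

**2.** To bound $m$, replace $V$ by $V^s$. By (3.3) and (3.4), we may then assume $V=B(r',z)$, with $r'\ge r$ and $z\le b$.

If $r'\ge\hat r$, the point $(\hat r,z)$ lies in the wedge, and

$$m(B(r',z))\ge m(B(\hat r,z))\ge m(B(\hat r,b)).$$

If $r'<\hat r$, then $b=\beta\hat r$. By Lemma 1 and by scaling,

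$$m(B(r',z))\ge m(B(r',\beta r'))\ge m(B(\hat r,\beta\hat r)).\qquad ∎$$

## 4. Proof of Theorem 1

By an *entropy solution* we mean a $\Sigma$-valued function such that $\eta_S(U)_t+q_S(U)_x\le0$ for every convex $S$. We use three known facts.

**(A)** For all measurable data $U_0:\mathbb R\to\Sigma$ there is a global entropy solution. It satisfies the entropy inequalities with initial term $\eta_S(U_0)$ [LPT, LPS].

**(B)** Every sequence of entropy solutions on an open set has a subsequence converging in $L^1_{loc}$. This is the compactness theorem of [LPT, LPS], whose proof is local.

**(C)** The standard solution of a Riemann problem with data in $\Sigma$, vacuum included, is an entropy solution with values in $\Sigma$ [DCL, Da].

The solutions in (A) are taken weakly continuous in time. Since $\eta_S$ is convex, their entropy inequalities hold on each interval $[0,\tau]$, with terminal term $\eta_S(U(\tau))$.

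**1.** We first recall that disturbances enter a constant state $\bar U\in\Sigma$ with bounded speed. The energy relative to $\bar U$ and its flux are

$$\mathcal E=\frac{\rho(u-\bar u)^2}2+\frac{p(\rho)-p(\bar\rho)-p'(\bar\rho)(\rho-\bar\rho)}{\gamma-1},\qquad \mathcal Q=u\,\mathcal E+(u-\bar u)\big(p(\rho)-p(\bar\rho)\big),$$

where $\bar u=0$ if $\bar U$ is the vacuum. On $\Sigma$ one has $|\mathcal Q|\le\Lambda\mathcal E$, with $\Lambda$ depending only on $M$ and $\gamma$. For $\bar\rho/2\le\rho\le2\bar\rho$ this is Young's inequality. Otherwise $|p(\rho)-p(\bar\rho)|\le C\mathcal E$ and $|u-\bar u|\le2M$.

Hence, if $U_0=\bar U$ on $[a_1,a_2]$, a solution given by (A) equals $\bar U$ for $a_1+\Lambda t<x<a_2-\Lambda t$. We enlarge $\Lambda$ so that it also bounds all wave speeds in (C).

**2.** Fix $\varepsilon>0$. Let $h>0$ be smaller than a third of every pipe length, and smaller than $\ell=\varepsilon/\sum_kA_k$ at every node. Set $\Delta t=h/4\Lambda$ and $t_j=j\Delta t$.

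Suppose that at time $t_j$ we have $\Sigma$-valued data on the pipes, and levels $r^j\in[0,M]$. We advance by one step as follows.

- At each pipe end, replace the data on $[0,h]$ by their average $U_k^j\in\Sigma$.
- Extend the data on each pipe to the whole line by these constants, and take a solution given by (A). By step 1, it equals $U^j_k$ near $x=h/2$ up to time $t_{j+1}$.
- On $[0,h/2]$, replace this solution by the Riemann solution with left state $U_*(r^j)$ and right state $U_k^j$. Call $V_k^j\in\mathcal V(r^j)$ its value at $x=0+$.
- Update the tank by

$$\rho_*^{j+1}=\rho_*^j-\frac{\Delta t}\varepsilon\sum_kA_k\,m(V_k^j). \tag{4.1}$$

The quantity $\rho_*^j-\Delta t\,m(V_k^j)/\ell$ is the mean density of the $k$-th Riemann solution over $[-\ell,0]$, after a time $\Delta t$. By (C), it lies in $[0,M^{1/\theta}]$. Since $\rho_*^{j+1}$ is a weighted average of these quantities, we have $r^{j+1}\in[0,M]$. The construction therefore continues for all times.

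**3.** For $t\in[t_j,t_{j+1}[$, let $\mu_t^h$ be the Dirac mass at $(r^j,V_1^j,\dots,V_d^j)$. Let $\phi$ be a test function as in (2.4), independent of $x$ on $[0,h]$ and vanishing within distance $h$ of the other end. By Jensen's inequality, the averaging does not increase $\int\eta_S\,\phi\,dx$. Summing over the time steps, we obtain (2.4) for $U^h$, $\mu^h$ and this $\phi$.

In particular, $U^h$ is an entropy solution at distance greater than $h$ from the nodes.

**4.** Let $h\to0$. By (B), a subsequence of $U^h$ converges in $L^1_{loc}$. We may also assume that $dt\otimes\mu^h_t$ converges weakly to some $dt\otimes\mu_t$. By (4.1) and Ascoli's theorem, we may assume that the tank densities converge locally uniformly to a Lipschitz function.

Property (b) passes to the limit by Lemma 2(i), and (4.1) yields (2.5). Inequality (2.4) follows for test functions independent of $x$ near $x=0$. For a general $\phi$, use $\phi(t,\max\{x,a\})$ and let $a\to0$. We thus obtain a weak solution for every $\varepsilon>0$.

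**5.** Now let $U^n$ be weak solutions with $\varepsilon_n\downarrow0$. As in step 4, we extract a subsequence whose limit satisfies (a) and (b).

Given a continuous $g$, choose $H$ with $H'(\rho)=g(\rho^\theta)$. By (2.5),

$$\Big\langle\mu^n_t,\ g(r)\sum_kA_k\,m(V_k)\Big\rangle=-\varepsilon_n\frac d{dt}H(\rho^n_*).$$

The right hand side tends to zero in the sense of distributions. Letting $g$ range over a countable dense set, we obtain (2.6). This also proves existence for $\varepsilon=0$. ∎

## 5. Proof of Theorem 2

The proof has three main parts. We first bound the invariant $z$ inside the boundary layer. We then use the momentum balance to bound the mass flux of each trace from above. Finally, the mass balance at the highest level of the tank shows that these bounds are equalities.

**1.** Almost every $t$ is a Lebesgue point of $s\mapsto\langle\mu_s,\varphi\rangle$, simultaneously for all continuous $\varphi$. Fix such a time, at which (b) and (c) hold and the traces exist. Write $\mu=\mu_t$.

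Test (2.4) with $\delta^{-1}\phi\big((s-t)/\delta,\,x/\delta\big)$ and let $\delta\to0$. This gives

$$q_S(\bar U_k)\le\langle\mu,q_S(V_k)\rangle\qquad\text{for every convex }S. \tag{5.1}$$

The choices $S=\pm1$ and $S=\pm v$ yield

$$\bar m_k=\langle\mu,m(V_k)\rangle,\qquad\bar P_k=\langle\mu,P(V_k)\rangle. \tag{5.2}$$

Let $R$ be the largest value of $r$ on the support of $\mu$. Define

$$b_k=\max\{z(\bar U_k),\,\kappa R\},\qquad\widehat U_k=\widehat U(R,b_k),$$

with $b_k=\kappa R$ if $\bar U_k$ is the vacuum. Call $\hat m_k$ and $\widehat P_k$ the components of $F(\widehat U_k)$. In steps 2 and 3 we drop the index $k$.

**2.** We claim that

$$z(V)\le b\qquad\mu\text{-almost surely}. \tag{5.3}$$

Take $S(v)=\max\{-v-b,\,0\}$. By the choice of $b$, we have $q_S(\bar U)=0$. Likewise $q_S(V)=0$ if $z(V)\le b$.

Consider instead a non-vacuum state $V\in\mathcal V(r)$, with $r\le R$ and $z(V)>b$. We show that

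$$\theta v+(1-\theta)u<0\qquad\text{for all }v<-b.$$

This is clear if $u\le0$, because $b\ge0$. If $u>0$, then (3.1) and (3.4) give $w=r\le R$. Hence $u=(w-z)/2<(R-b)/2$, and

$$\theta v+(1-\theta)u<-\theta b+\frac{1-\theta}2(R-b)=\frac{1+\theta}2(\kappa R-b)\le0.$$

By (2.1), it follows that $q_S(V)<0$. Since $\langle\mu,q_S(V)\rangle\ge0$ by (5.1), such states have measure zero. This proves (5.3).

**3.** By (5.3), Lemma 3 and Lemma 1, we have $\mu$-almost surely

$$P(V)\le P(\widehat U(r,b))\le\widehat P,\qquad m(V)\ge m(\widehat U(r,b)). \tag{5.4}$$

In particular, (5.2) gives $\bar P\le\widehat P$. We claim that, if $\bar U$ is not supersonic toward the node, then

$$\bar m\le\hat m,\qquad\text{with equality only if }\bar U=\widehat U. \tag{5.5}$$

CASE 1: $b>\kappa R$. Then $\bar U$ and $\widehat U$ are non-vacuum states on the curve $z=b$. By (3.2), $P$ is strictly increasing in $\rho$ along this curve, so $\bar\rho\le\hat\rho$. Since $\lambda_2(\bar U)\ge0$, (3.2) also shows that $m$ is strictly increasing for $\rho\ge\bar\rho$. This gives (5.5).

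CASE 2: $b=\kappa R$. Then $\widehat U=B(R,\kappa R)$ is the sonic state with $u=c$, or the vacuum if $R=0$. Thus $\hat m\ge0$ and $\widehat P=P_s(\hat m)$. If $\bar m\ge\hat m$, then

$$\bar P\ge P_s(\bar m)\ge P_s(\hat m)=\widehat P\ge\bar P.$$

All these inequalities must be equalities, which forces $\bar U=\widehat U$. Again (5.5) holds.

**4.** We now prove (i). For $\varepsilon>0$ we have $r=R=r(t)$ almost surely. The differential equation in (2.2) follows from (2.5) and (5.2).

If $\bar U_k$ is not supersonic toward the node, then (5.2) and (5.4) give $\bar m_k\ge\hat m_k$. By (5.5), we conclude that $\bar U_k=\widehat U_k\in\mathcal V(R)$.

If $\bar U_k$ is supersonic toward the node, observe that every state in $\mathcal V(R)$ has level at least $R$. By (5.2) and Lemma 2(ii), the same is true of $\bar U_k$. Hence $\bar U_k\in\mathcal V(R)$, by (3.4).

**5.** Next we prove (ii). Choose a continuous $g\ge0$, supported in $[R-\delta,R+\delta]$, with $\langle\mu,g(r)\rangle=1$. This is possible by the definition of $R$. From (2.6) and (5.4) we get

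$$0=\Big\langle\mu,\ g(r)\sum_kA_k\,m(V_k)\Big\rangle\ \ge\ \Big\langle\mu,\ g(r)\sum_kA_k\,m\big(\widehat U(r,b_k)\big)\Big\rangle.$$

Letting $\delta\to0$ gives $\sum_kA_k\hat m_k\le0$. On the other hand, (5.2) and (2.6) with $g=1$ give $\sum_kA_k\bar m_k=0$. Together with (5.5), this yields

$$0=\sum_kA_k\bar m_k\le\sum_kA_k\hat m_k\le0.$$

Therefore equality holds in (5.5) for every $k$. Thus $\bar U_k=\widehat U_k\in\mathcal V(R)$ for all $k$, which is (ADC).

**6.** It remains to show that $r=R$ almost surely. We may assume $R>0$.

Choose $k$ with $\bar m_k\ge0$. Then $R>b_k/\beta$, for otherwise $\widehat U_k$ would be a sonic state with negative flux. By Lemma 1,

$$P(\widehat U(r,b_k))<\widehat P_k\qquad\text{for all }r<R.$$

Since $\langle\mu,P(V_k)\rangle=\bar P_k=\widehat P_k$, the first inequality in (5.4) shows that $\mu(r<R)=0$. ∎

## 6. Proof of Theorem 3

We drop the index $k$. The plan is to rescale the solution around a boundary point and to show that every limit is constant.

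**1.** On the open set where $t,x>0$, let

$$\mathcal D_S=-\eta_S(U)_t-q_S(U)_x.$$

For $S=v^2/2$ this is a nonnegative measure $\mathcal D$. Since $U$ is bounded, $\mathcal D$ has locally finite mass up to $x=0$.

If $S$ is a polynomial and $|S''|\le C$ on $[-M,M]$, then $Cv^2/2\pm S$ is convex there. Hence $|\mathcal D_S|\le C\mathcal D$. By [CF], the flux $q_S(U)$ then has a weak trace $\bar q_S\in L^\infty$ on $x=0$. This means that

$$\iint\big(\eta_S(U)\phi_t+q_S(U)\phi_x\big)\,dx\,dt+\int\bar q_S(t)\,\phi(t,0)\,dt=\iint\phi\,d\mathcal D_S \tag{6.1}$$

for test functions vanishing near $t=0$ and near the other end of the pipe.

For a.e. $t$ one has

$$\lim_{\delta\to0}\ \delta^{-1}\,\mathcal D\big(\,]t-\delta,t+\delta[\,\times\,]0,\delta[\,\big)=0. \tag{6.2}$$

Indeed, the mass of $\mathcal D$ on $]0,T[\,\times\,]0,a[$ tends to zero with $a$. It suffices to apply the weak-type maximal inequality to the projection of this restricted measure on the time axis.

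Fix a time $t$ satisfying (6.2), which is a Lebesgue point of $\bar q_S$ for all polynomials with rational coefficients. By (B), every sequence $\delta\to0$ has a subsequence along which $U(t+\delta s,\delta x)$ converges in $L^1_{loc}$ to some $W(s,x)$, on the half plane $x\ge0$. From (6.1) and (6.2),

$$\iint\big(\eta_S(W)\phi_s+q_S(W)\phi_x\big)\,dx\,ds=-\bar q_S(t)\int\phi(s,0)\,ds. \tag{6.3}$$

It is enough to show that $W$ is constant. In that case $q_S(W)=\bar q_S(t)$ for all these polynomials. This determines the function $v\mapsto(\theta v+(1-\theta)u)\chi(v;W)$, hence its support, and hence $W$. All subsequences then have the same limit, which is the trace.

**2.** Let $u,w,z$ now refer to $W$, and put $a_v=\theta v+(1-\theta)u$. We say that a bounded function $f(s,x)$ is *transported by $a_v$* if

$$\iint f\,(\phi_s+a_v\phi_x)\,dx\,ds=0\qquad\text{whenever }\int\phi(s,0)\,ds=0. \tag{6.4}$$

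Equivalently, there are a Lipschitz potential $\Phi$ and a constant $\alpha$ such that

$$\Phi_s=a_vf,\qquad\Phi_x=-f,\qquad\Phi(s,0)=\alpha s. \tag{6.5}$$

For a general test function, the integral in (6.4) then equals $-\alpha\int\phi(s,0)\,ds$. The use of such potentials for transport equations is as in [BJ].

By (6.3), the function $\chi(v;W)$ is transported by $a_v$ for a.e. $v$. If $\gamma<3$, this holds for every $v$, by continuity.

If $\gamma=3$, then $a_v=v$. For $v\ne0$, (6.5) gives $\Phi=\alpha(s-x/v)$. Hence $\chi(v;W)$ is constant for a.e. $v$, and so is $W$.

**3.** From now on let $\gamma<3$, and assume that the pipe is uniformly subsonic near $(t,0)$. Then for some $\delta_0>0$,

$$w\ge\delta_0,\qquad z\ge\delta_0,\qquad\lambda_1\le-2\delta_0,\qquad\lambda_2\ge2\delta_0\qquad\text{a.e.}$$

Insert $f=(w-v)^\nu(z+v)^\nu$ in the integral (6.4), using principal branches of the powers. The result is holomorphic in $v$, on the complex plane with the real half lines $|v|\ge\delta_0$ removed. It vanishes on $]-\delta_0,\delta_0[$, where $f=\chi(v;W)$. Hence it vanishes identically.

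Since $\nu>0$, we may let $v$ tend to a negative number $-b$ from the upper half plane. The limit of $f$ is $f_1+e^{i\pi\nu}f_2$, where

$$f_1=(w+b)^\nu(z-b)_+^\nu,\qquad f_2=(w+b)^\nu(b-z)_+^\nu.$$

Here $f_1=\chi(-b;W)$ is transported by $a=a_{-b}$. It follows that $f_2$ is also transported by $a$. Call $\Phi_1,\Phi_2$ the two potentials and $\alpha_1,\alpha_2$ their constants in (6.5).

**4.** Let $Z$ be the essential supremum of $z$. Choose $b\in\,]0,Z[$ with $\theta(Z-b)\le\delta_0$. Then

$$a=\lambda_1+\theta(z-b)\le-\delta_0.$$

We shall use the following observation.

*If $f\ge0$ is locally bounded and $\iint f(\phi_s+a\phi_x)\,dx\,ds=0$ for all compactly supported Lipschitz functions $\phi$ on the closed half plane, then $f=0$.*

To see this, take $\phi=(T-|s|-2x/\delta_0)_+$. On its support, $\phi_s+a\phi_x\ge1$.

Now consider

$$g=|\alpha_2\Phi_1-\alpha_1\Phi_2|.$$

By (6.5), this function vanishes at $x=0$ and satisfies $g_s+ag_x=0$ a.e. Testing the equation for $f_1$ with $g\phi$, we find that $gf_1$ meets the assumptions of the observation. Hence $g=0$ a.e. on the set $\{z>b\}$, which has positive measure.

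The $x$-derivative of $\alpha_2\Phi_1-\alpha_1\Phi_2$ therefore vanishes a.e. on this set. There we obtain $\alpha_2f_1=\alpha_1f_2=0$, while $f_1>0$. Thus $\alpha_2=0$.

The observation now applies to $f_2$ and gives $f_2=0$. In other words, $z\ge b$ a.e. Letting $b\uparrow Z$, we conclude that $z$ is constant.

**5.** The same argument applies to $w$. In step 3, let $v$ tend to a positive number $b$, slightly smaller than the essential supremum of $w$. The two transported functions are then

$$(z+b)^\nu(w-b)_+^\nu\qquad\text{and}\qquad(z+b)^\nu(b-w)_+^\nu,$$

with velocity $a_b=\lambda_2+\theta(b-w)\ge\delta_0$. The observation in step 4 still holds, because now $\phi_s+a_b\phi_x\le-1$ on the support of $\phi$. Hence $w$ is constant, and so is $W$. ∎
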